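\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ot}{\overline{\theta}}
\newcommand{\os}{\overline{s}}
\newcommand{\om}{\overline{\mu}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1:}}

\begin{document}

\title[Pure Bundling under Buyer Learning]{Pure Bundling under Buyer Learning: A Short Proof of the Deb--Roesler Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A buyer with an exchangeable prior learns about his values for several goods offered by a monopolist. Deb and Roesler showed that pure bundling is optimal for the seller both under a buyer-optimal signal and when she maximizes her worst-case profit over all signals. We give short proofs of both results. For the first, we take a signal that minimizes the profit from pricing the grand bundle and modify it with one coin toss and one random permutation of the goods. For the second, we apply the minimax theorem to bundle prices and show that the buyer's tie-breaking is irrelevant. Neither proof uses Pareto distributions, mean-preserving spreads or any theorem on multi-dimensional screening.
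\end{abstract}

\maketitle

\section{Introduction}

Why does buyer learning lead a multi-product monopolist to sell only the grand bundle? \citet{DR21} prove that it does in two environments. In the first, the buyer's signal is designed to maximize his surplus and the seller then chooses her mechanism. Their main theorem says that this problem has a solution with pure bundling, a perfectly correlated signal and efficient trade. In the second, the seller moves first and nature chooses the signal against her. A random price for the grand bundle is then optimal, and it guarantees her the same profit.

Their proof of the main theorem has three ingredients. They characterize the feasible distributions of the estimated bundle value by mean-preserving spreads. They show that each such distribution can be replaced by a truncated Pareto distribution, whose truncation point must be found and whose feasibility must be verified. Finally, they invoke a theorem of \citet{HH21} to rule out mechanisms other than pure bundling. For the second result they also need a point at which the Pareto distribution's feasibility constraint binds, from which they construct a price distribution and compute its revenue.

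\medskip

We prove both results, under the same assumptions, without these ingredients. The idea is that the shape of the buyer-optimal signal never has to be identified. Take any signal that minimizes the seller's profit from her best bundle price. Call that profit $\pi^*$, and let $x$ be the buyer's estimate of the bundle value. Replace $x$ by
\[
y=\pi^*+\xi\,(x-\pi^*)^+,
\]
where $\xi\in\{0,1\}$ is a coin whose bias is chosen to preserve the mean. The new estimate is unbiased, the buyer always accepts the price $\pi^*$, and demand at higher prices has not risen. Now permute the goods at random, so that he estimates each of them at $y/n$. Every bundle is then worth a fixed fraction of the grand bundle, and the seller can do no better than a posted price. The buyer thus obtains the largest possible surplus while leaving the seller her smallest possible profit.

The only outside facts used in this argument are the weak compactness of the probability measures on a compact metric space and the portmanteau theorem. The second result needs, in addition, the classical minimax theorem.

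\subsection*{Related Literature}

Our Theorems \ref{thm:buyer} and \ref{thm:robust} and Corollary \ref{cor:min} are Theorems 1 and 3 and Corollary 1 of \citet{DR21}; our contribution is the proofs. The published version, \citet{DR24}, also treats priors in which only some goods are exchangeable. \citet{CZ25} extend the robustness result to a class of asymmetric priors, again by way of a Pareto worst case. The single-good versions of the two problems were solved by \citet{RS17}, using truncated Pareto signals, and by \citet{Du18}, using a log-uniform price.

The closest paper in method is \citet{KZ23}. They study a single good sold at a posted price, with interdependent values. Their Theorem 2 recovers the payoff set of \citet{RS17} by starting from the seller's lowest payoff and garbling the buyer's information. Our coin toss is a garbling of this kind, and we claim no priority for it. Pooling types until the receiver is indifferent is also familiar from \citet{KG11}, and \citet{Li26} likewise begins by minimizing profit in a single-good model with disagreement. We show that this approach yields the multi-good theorem, with unrestricted mechanisms, when it is combined with two standard devices: symmetrization, and the representation of a one-dimensional mechanism as a random price \citep{My81,RZ83}.

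\citet{BD20} prove a minimax theorem for informationally robust design with several buyers and finitely many values. \citet{DR21} point out that, in their model, the buyer's choice among best responses obstructs a direct minimax argument. We remove this obstacle by perturbing the signal, a step we have not seen used for this purpose.

\section{The Model}\label{sec:model}

The model is that of \citet{DR21}. A seller with zero costs offers the goods $N=\{1,\dots,n\}$, $n\geq2$, to one buyer. Both are risk neutral and have quasilinear preferences.

\head{Type Space} The buyer's type $\theta$ lies in $\Theta=[\theta_\ell,\theta_h]^n$, where $0\leq\theta_\ell<\theta_h$. Its distribution $F$ has a positive density and is \emph{exchangeable}, that is, invariant under permutations of the coordinates. A bar over a vector denotes the sum of its coordinates. Thus $\ot\in[L,H]:=[n\theta_\ell,n\theta_h]$. We write $\om=\E[\ot]$.

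\head{Value Function} A bundle $b\subseteq N$ is worth $u(\theta,b)=\kappa_b\sum_{i\in b}\theta_i$, where $\kappa_b\geq0$ and $\kappa_N=1$. \emph{Weak free disposal} holds:
\begin{equation}\label{eq:fd}
u(\theta,b)\leq u(\theta,N)=\ot\qquad\text{for all }\theta\in\Theta\text{ and }b\subseteq N.
\end{equation}

\head{Signals} A \emph{signal} is a joint distribution $G$ of a pair $(\theta,s)\in\Theta\times\Theta$ such that $\theta\sim F$ and $\E[\theta\,|\,s]=s$. The buyer privately observes the estimate $s$ and so values $b$ at $u(s,b)$. Any random variable $Y$ jointly distributed with $\theta$ defines a signal through $s=\E[\theta\,|\,Y]$. The set of signals is $\mG$.

\head{Mechanism} A \emph{mechanism} $\mM$ assigns to each message $m$ in some set a lottery $q(m)$ over bundles and a transfer $t(m)\in\mathbb{R}$. For every $s\in\Theta$, the utility $\E_{q(m)}[u(s,b)]-t(m)$ must attain a nonnegative maximum over $m$. A \emph{best response} $\sigma$ chooses maximizing messages for each $s$, possibly at random. The seller's profit $\Pi(G,\mM,\sigma)$ is the expected transfer, and \emph{consumer surplus} is the buyer's expected utility.

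\head{Pure Bundling} Let $P$ be a distribution of prices on $[0,H]$. In the \emph{random pure bundling mechanism} $\mM_P$, a buyer who reports $m\in[L,H]$ receives the grand bundle with probability $P([0,m])$, receives nothing otherwise, and pays
\[
t_P(m)=\int_{[0,m]}p\td P(p).
\]
When $P$ is a point mass at $p$, this is \emph{pure bundling} at the price $p$. The report $m$ gives the buyer $\int_{[0,m]}(\os-p)\td P(p)$, so $m=\os$ is a best response. It yields the profit
\[
f(P,G):=\E[t_P(\os)]=\int p\Pr(\os\geq p)\td P(p).
\]
The profit from the best bundle price is
\begin{equation}\label{eq:R}
R(G):=\sup_P f(P,G)=\sup_{p\geq0}\,p\Pr(\os\geq p)=\sup_{p\geq0}\,p\Pr(\os>p),
\end{equation}
where the last equality holds because a positive price can be approached from below.

\section{The buyer-optimal outcome}\label{sec:buyer}

We first recall the definitions needed to state the main theorem.

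\head{Outcome} An \emph{outcome} is a pair $(G,\mM)$ in which $\mM$ is \emph{optimal} for $G$: under some best response, it earns at least as much as every mechanism does under every best response. An outcome is \emph{buyer-optimal} if no outcome has higher consumer surplus.

\head{Perfectly Correlated Signal} A signal is \emph{perfectly correlated} if $s_1=\cdots=s_n$ almost surely.

\begin{theorem}[Deb and Roesler]\label{thm:buyer}
There is a buyer-optimal outcome $(G^*,\mM^*)$ in which
\begin{enumerate}
\item $\mM^*$ is a pure bundling mechanism;
\item $G^*$ is perfectly correlated;
\item the grand bundle is traded with probability one, so trade is efficient.
\end{enumerate}
\end{theorem}

The argument also describes all other buyer-optimal outcomes.

\begin{corollary}[Deb and Roesler]\label{cor:min}
All buyer-optimal outcomes give the seller the same profit $\pi^*$, and no outcome gives her less. In each of them, the grand bundle is traded with probability one.
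\end{corollary}

\subsection{Proof of Theorem \ref{thm:buyer}}

The proof has three steps.

\step{Step 1} \emph{$R$ attains a minimum $\pi^*$ on $\mG$, and $L\leq\pi^*\leq\om$.}

\step{Proof of Step 1} A distribution on $\Theta\times\Theta$ is a signal exactly when its first marginal is $F$ and $\E[(\theta-s)\varphi(s)]=0$ for every continuous $\varphi:\Theta\to\mathbb{R}$. These conditions are preserved by mixtures and weak limits, so the nonempty set $\mG$ is convex and weakly compact. For each $p$, the map $G\mapsto p\Pr(\os>p)$ is lower semicontinuous, because $\{\os>p\}$ is open. By \eqref{eq:R}, $R$ is lower semicontinuous and so attains its minimum. The bounds hold because $\os\geq L$ and $p\Pr(\os\geq p)\leq\E[\os]=\om$.

\step{Step 2} \emph{There is a perfectly correlated signal $G^*$ with $R(G^*)=\pi^*$ under which the estimated value of the grand bundle is always at least $\pi^*$.}

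\step{Proof of Step 2} Let $(\theta,s)$ be drawn from a minimizer of $R$ and put $x=\os$. Since $0\leq\om-\pi^*\leq\E[(x-\pi^*)^+]$, there is a $\lambda\in[0,1]$ with $\lambda\,\E[(x-\pi^*)^+]=\om-\pi^*$. Toss an independent coin $\xi\in\{0,1\}$ with mean $\lambda$ and define
\[
y=\pi^*+\xi\,(x-\pi^*)^+\in[\pi^*,H].
\]
Then $\E[y]=\om=\E[x]$, and $y=x$ whenever $y>\pi^*$. Thus $x-y$ has mean zero and vanishes outside the event $\{y=\pi^*\}$, which gives $\E[x-y\,|\,y]=0$. As $\E[\ot\,|\,x,\xi]=x$, we obtain
\begin{equation}\label{eq:unbiased}
\E[\ot\,|\,y]=\E[x\,|\,y]=y.
\end{equation}
Moreover,
\begin{equation}\label{eq:demand}
p\Pr(y\geq p)\leq\pi^*\qquad\text{for all }p\geq0.
\end{equation}
This is immediate for $p\leq\pi^*$. For $p>\pi^*$, it holds because $y\geq p$ implies $x\geq p$.

Next, draw a uniformly random permutation $\tau$ of $N$, independent of everything else, and set
\[
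\theta^*=(\theta_{\tau(1)},\dots,\theta_{\tau(n)}),\qquad s^*=(y/n,\dots,y/n)\in\Theta.
\]
Exchangeability gives $\theta^*\sim F$. Since $\tau(i)$ is uniform on $N$, we have $\E[\theta^*_i\,|\,\theta,y]=\ot/n$, and so $\E[\theta^*\,|\,s^*]=s^*$ by \eqref{eq:unbiased}. The distribution $G^*$ of $(\theta^*,s^*)$ is therefore a perfectly correlated signal. Its bundle estimate is $y\geq\pi^*$, and $R(G^*)=\pi^*$ by \eqref{eq:demand}.

\step{Step 3} \emph{$\Pi(G^*,\mM,\sigma)\leq\pi^*$ for every mechanism $\mM$ and best response $\sigma$.}

\step{Proof of Step 3} For $z\in[L,H]$, a buyer with estimate $(z/n,\dots,z/n)$ values $b$ at $z\,\kappa_b|b|/n$, and $\kappa_b|b|/n\in[0,1]$ by \eqref{eq:fd}. Let $a(z)\in[0,1]$ be the expectation of $\kappa_b|b|/n$ when he follows $\sigma$. Let $T(z)$ be his expected transfer and $U(z)=za(z)-T(z)\geq0$ his utility. Neither of two types $z'<z$ gains by imitating the other, so
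\[
(z-z')\,a(z')\leq U(z)-U(z')\leq(z-z')\,a(z).
\]
Hence $a$ is nondecreasing and $U(z)=U(L)+\int_L^z a(w)\td w$. Let $P$ be the distribution on $[L,H]$ whose cdf at each $z\in[L,H)$ is the right limit $a(z+)$. On $[L,H]$, this cdf is at least $a$ everywhere and equals $a$ almost everywhere. Therefore
\[
T(z)\leq za(z)-\int_L^z a(w)\td w\leq zP([0,z])-\int_0^zP([0,w])\td w=t_P(z),
\]
the equality being integration by parts. Taking expectations gives $\Pi(G^*,\mM,\sigma)\leq f(P,G^*)\leq R(G^*)=\pi^*$.

\medskip

To conclude, let $\mM^*$ be pure bundling at the price $\pi^*$. Under $G^*$ it always sells, by Step 2, and so it is optimal, by Step 3. Thus $(G^*,\mM^*)$ is an outcome with properties (1)--(3) and consumer surplus $\om-\pi^*$. In any outcome $(G,\mM)$, the seller earns at least $R(G)\geq\pi^*$, while total surplus is at most $\E[\os]=\om$ by \eqref{eq:fd}. Consumer surplus is then at most $\om-\pi^*$, so $(G^*,\mM^*)$ is buyer-optimal. \qed

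\begin{proof}[Proof of Corollary \ref{cor:min}]
Every outcome has profit at least $\pi^*$ and total surplus at most $\om$, and a buyer-optimal outcome must attain both bounds. For $b\neq N$, the linear function $\ot-u(\theta,b)$ is nonzero and is nonnegative on $\Theta$. Since $F$ has a density, it is almost surely positive, and so is its conditional expectation $\os-u(s,b)$. Total surplus therefore equals $\om$ only if $N$ is allocated almost surely.
\end{proof}

\section{The optimal informationally robust mechanism}\label{sec:robust}

We now let the seller move first.

\head{Informationally Robust Mechanism} The \emph{revenue guarantee} of $\mM$ is the infimum of $\Pi(G,\mM,\sigma)$ over all signals $G$ and all best responses $\sigma$. An \emph{optimal informationally robust mechanism} is one with the highest guarantee.

\begin{theorem}[Deb and Roesler]\label{thm:robust}
Some random pure bundling mechanism is an optimal informationally robust mechanism. Its revenue guarantee is $\pi^*$, the seller's profit in the buyer-optimal outcome.
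\end{theorem}

We use the minimax theorem in the following form \citep{Kn52,Fa53}. Let $X$ be a nonempty compact convex subset of a Hausdorff topological vector space and let $Y$ be a nonempty convex set. If $f:X\times Y\to\mathbb{R}$ is affine in each argument and upper semicontinuous in the first, then $\max_X\inf_Yf=\inf_Y\max_Xf$.

This settles the case of a buyer who purchases when indifferent. The reason other tie-breaking rules do no further harm is that nature can break ties herself. If she occasionally tells the buyer that his estimate is too low, then her silence is slightly bad news.

\begin{proof}
By Step 3 above, no mechanism guarantees more than $\pi^*$.

The function $p\mapsto p\Pr(\os\geq p)$ is bounded and upper semicontinuous on $[0,H]$. Hence $f(P,G)$ is upper semicontinuous in $P$ on the weakly compact set of price distributions. It is affine in each argument, $\mG$ is convex, and $\inf_G\max_Pf(P,G)=\pi^*$ by definition. The minimax theorem yields a $P$ such that
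\begin{equation}\label{eq:favorable}
\E[t_P(\os)]\geq\pi^*\qquad\text{for every signal.}
\end{equation}

Fix a signal and put $x=\os$. Any optimal report in $\mM_P$ accepts $P$-almost every price strictly below $x$, so the buyer pays at least
\[
t^-_P(x):=\int_{[0,x)}p\td P(p).
\]
It remains to show that $\E[t_P^-(x)]\geq\pi^*$. Toss an independent coin that lands heads with probability $\varepsilon\in(0,1)$, and let $B$ be the event that it lands heads and $\ot>x$. The signal $\E[\theta\,|\,x,\mathbf 1_B]$ has bundle estimate $x'=\E[\ot\,|\,x,\mathbf 1_B]$. Since $\E[\ot-x\,|\,x]=0$, on the complement $B^c$ we have
\[
x'-x=\frac{\E[(\ot-x)\mathbf 1_{B^c}\,|\,x]}{\Pr(B^c\,|\,x)}=-\,\frac{\varepsilon\,\E[(\ot-x)^+\,|\,x]}{\Pr(B^c\,|\,x)}.
\]
Where the last numerator is positive, $x'<x$ and so $t_P(x')\leq t_P^-(x)$. Where it is zero, $\ot-x$ is nonpositive with conditional mean zero, so $x'=x=\ot$ almost surely. In that case $t_P(x')=t_P^-(x)$ almost surely, because $\ot$ is atomless and the two functions differ only at the countably many atoms of $P$.

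Thus $t_P(x')\leq t_P^-(x)+H\mathbf 1_B$ almost surely. Applying \eqref{eq:favorable} to the new signal gives
\[
\pi^*\leq\E[t_P(x')]\leq\E[t_P^-(x)]+\varepsilon H,
\]
and letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proofs make clear where each assumption on the prior enters. Theorem \ref{thm:buyer} does not use the density, and Theorem \ref{thm:robust} uses only that $\ot$ is atomless. Exchangeability is used once, to supply a random permutation that preserves $F$ and sends each good to a uniformly random good. Both theorems therefore hold whenever $F$ is invariant under a transitive group of permutations: one draws $\tau$ uniformly from that group. This allows, for instance, four goods in two symmetric pairs, with positive correlation within pairs and negative correlation across them.

Unlike the original arguments, ours do not exhibit the distribution of the signal or of the random price, neither of which appears in the statements of the theorems. For readers who want to compute $\pi^*$, the appendix gives a formula.

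\appendix

\section{A formula for the seller's profit}

Nothing above depends on this appendix. It restates the characterization of \citet{RS17} in quantile form, using the log-uniform prices of \citet{Du18}; \citet{Li26} derives a closely related inequality.

\begin{proposition}
The seller's profit is
\[
\pi^*=\sup_{L<c<H}\frac{\E[\ot\,\mathbf 1_{\{\ot\leq c\}}]}{-\log\Pr(\ot>c)}.
\]
If $c$ attains the supremum, then a bundle price whose logarithm is uniformly distributed, with support $[c\Pr(\ot>c),\,c]$, is an optimal informationally robust mechanism.
\end{proposition}

\begin{proof}
Let $\rho$ denote the supremum. Fix $c$, put $r=\Pr(\ot>c)\in(0,1)$, and let $P$ have density $1/(p\log(1/r))$ on $[cr,c]$. As $P$ is atomless, every best response yields $f(P,G)$. By Jensen's inequality,
\[
\log(1/r)\,f(P,G)=\int_{cr}^c\Pr(\os\geq p)\td p\geq\E[\min\{\os,c\}]-cr\geq\E[\min\{\ot,c\}]-cr=\E[\ot\,\mathbf 1_{\{\ot\leq c\}}].
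\]
So $\mM_P$ guarantees at least the ratio at $c$, and $\rho\leq\pi^*$ by Theorem \ref{thm:robust}. Both claims follow once we show that $\pi^*\leq\rho$.

We use the following form of the theorem of \citet{St65}; see \citet[Section 4.A]{SS07}. If two bounded random variables $V$ and $Z$ have quantile functions $v$ and $z$ with $\int_0^wv\leq\int_0^wz$ for all $w\in(0,1)$, then they can be coupled so that $\E[V\,|\,Z]\leq Z$.

Take $V=\ot$. The definition of $\rho$ says that $\int_0^wv\leq\int_0^w\rho/(1-w')\td w'$ for all $w$. Since $v\leq H$, the hypothesis holds for $z(w)=\min\{H,\rho/(1-w)\}$. Draw $Z$ given $\ot$ according to the resulting coupling and let $s=\E[\theta\,|\,Z]$. Then $\os\leq Z$, so $p\Pr(\os\geq p)\leq p\Pr(Z\geq p)\leq\rho$ for all $p$. Hence $\pi^*\leq\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Brooks and Du(2020)]{BD20}
\textsc{Brooks, B. and S. Du} (2020): ``A Strong Minimax Theorem for Informationally-Robust Auction Design,'' working paper.

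\bibitem[Che and Zhong(2025)]{CZ25}
\textsc{Che, Y.-K. and W. Zhong} (2025): ``Robustly Optimal Mechanisms for Selling Multiple Goods,'' \emph{Review of Economic Studies}; arXiv:2105.02828.

\bibitem[Deb and Roesler(2021)]{DR21}
\textsc{Deb, R. and A.-K. Roesler} (2021): ``Multi-Dimensional Screening: Buyer-Optimal Learning and Informational Robustness,'' arXiv:2105.12304.

\bibitem[Deb and Roesler(2024)]{DR24}
\textsc{Deb, R. and A.-K. Roesler} (2024): ``Multi-Dimensional Screening: Buyer-Optimal Learning and Informational Robustness,'' \emph{Review of Economic Studies}, 91, 2744--2770.

\bibitem[Du(2018)]{Du18}
\textsc{Du, S.} (2018): ``Robust Mechanisms Under Common Valuation,'' \emph{Econometrica}, 86, 1569--1588.

\bibitem[Fan(1953)]{Fa53}
\textsc{Fan, K.} (1953): ``Minimax Theorems,'' \emph{Proceedings of the National Academy of Sciences}, 39, 42--47.

\bibitem[Haghpanah and Hartline(2021)]{HH21}
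\textsc{Haghpanah, N. and J. Hartline} (2021): ``When Is Pure Bundling Optimal?'' \emph{Review of Economic Studies}, 88, 1127--1156.

\bibitem[Kamenica and Gentzkow(2011)]{KG11}
\textsc{Kamenica, E. and M. Gentzkow} (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101, 2590--2615.

\bibitem[Kartik and Zhong(2023)]{KZ23}
\textsc{Kartik, N. and W. Zhong} (2023): ``Lemonade from Lemons: Information Design and Adverse Selection,'' arXiv:2305.02994.

\bibitem[Kneser(1952)]{Kn52}
\textsc{Kneser, H.} (1952): ``Sur un th\'eor\`eme fondamental de la th\'eorie des jeux,'' \emph{Comptes Rendus de l'Acad\'emie des Sciences}, 234, 2418--2420.

\bibitem[Libgober(2026)]{Li26}
\textsc{Libgober, J.} (2026): ``Disagreeing About What the Buyer Might Learn,'' arXiv:2609.33057.

\bibitem[Myerson(1981)]{My81}
\textsc{Myerson, R. B.} (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.

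\bibitem[Riley and Zeckhauser(1983)]{RZ83}
\textsc{Riley, J. and R. Zeckhauser} (1983): ``Optimal Selling Strategies: When to Haggle, When to Hold Firm,'' \emph{Quarterly Journal of Economics}, 98, 267--289.

\bibitem[Roesler and Szentes(2017)]{RS17}
\textsc{Roesler, A.-K. and B. Szentes} (2017): ``Buyer-Optimal Learning and Monopoly Pricing,'' \emph{American Economic Review}, 107, 2072--2080.

\bibitem[Shaked and Shanthikumar(2007)]{SS07}
\textsc{Shaked, M. and J. G. Shanthikumar} (2007): \emph{Stochastic Orders}, New York: Springer.

\bibitem[Strassen(1965)]{St65}
\textsc{Strassen, V.} (1965): ``The Existence of Probability Measures with Given Marginals,'' \emph{Annals of Mathematical Statistics}, 36, 423--439.

\end{thebibliography}

\end{document}
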